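\documentclass[11pt]{article}
\usepackage[letterpaper,twoside,outer=1.3in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref,cleveref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\crefname{LE}{Lemma}{Lemmas}
\crefname{RE}{Remark}{Remarks}

\title{The complexity of total dual dyadicness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integral system $Ax\leq b$ is \emph{totally dual dyadic} if its dual linear programs, for integral objectives, attain their optima at vectors whose denominators are powers of $2$. Abdi, Cornu\'ejols, Guenin and Tun\c{c}el characterized these systems face by face, placed their recognition in co-NP, and left open whether it is in NP or in P. We prove that the problem is co-NP-complete, and that the same holds with any prime $p$ in place of $2$. In fact, for $0,1$ vectors with at most three $1$s each, it is NP-hard to tell a Hilbert basis from a set that is a $p$-adic generating set of its cone for no prime $p$. Hardness persists for set covering systems, and for $0,\pm1$ matrices with three nonzeros per row and column. We also sharpen the characterization: if $A$ has corank $k$, only the faces with at most $2k$ slack inequalities matter, and $2k$ is best possible. The resulting running times are optimal, up to a constant factor in the exponent, under the (randomized) Exponential Time Hypothesis.
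\end{abstract}

\section{Introduction}

Let $p$ be a prime. A rational number is \emph{$p$-adic} if its denominator is a power of $p$, and a vector is $p$-adic if all its entries are. For $A\in\Z^{m\times n}$, $b\in\Z^m$ and $w\in\Z^n$, consider the linear program
$$
(D)\qquad \min\{b^\top y:A^\top y=w,\ y\geq\0\}.
$$
The system $Ax\leq b$ is \emph{totally dual $p$-adic} if (D) has a $p$-adic optimal solution for each integral $w$ for which it has an optimal solution. Asking for integral solutions instead gives the \emph{totally dual integral (TDI)} systems. For $p=2$ one says \emph{dyadic}, and \emph{totally dual dyadic (TDD)}.

The case $b=\0$ has its own terminology. The rows of $A$ form a \emph{$p$-adic generating set for a cone ($p$-GSC)} if each integral vector in their conic hull is a combination of them with nonnegative $p$-adic coefficients. They form a \emph{Hilbert basis} if nonnegative integer coefficients suffice. Equivalently, $Ax\leq\0$ is totally dual $p$-adic, respectively TDI.

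Abdi, Cornu\'ejols, Guenin and Tun\c{c}el~\cite{TDD} characterized the totally dual $p$-adic systems. Define the \emph{index} $\ind(B)$ of an integral matrix $B$ as the GCD of its subdeterminants of order $\rank(B)$, with $\ind(B)=1$ if the rank is $0$. Given a nonempty face $F$ of $\{x:Ax\leq b\}$, let $A_F$ consist of the rows whose inequalities are tight on all of $F$. Call the other inequalities \emph{slack} at $F$, and call $\ind(A_F)$ the \emph{index of $F$}.

\begin{theorem}[\cite{TDD}, Theorems 1.1 and 1.3]\label{char}
An integral system $Ax\leq b$ is totally dual $p$-adic if, and only if, the index of every nonempty face is a power of $p$.
\end{theorem}

An index can be computed in polynomial time, so testing total dual $p$-adicness and testing the $p$-GSC property both belong to co-NP. It was left open in~\cite{TDD} whether they belong to NP, or to P. There was reason for optimism: for a single $w$, one can find a $p$-adic optimal solution to (D), or decide that there is none, in polynomial time~\cite{DLP}. This leads to the question we study: \emph{Can one avoid searching through the faces?} We show that in general one cannot, and we determine how much of the search is necessary.

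\subsection{Hardness for cones and for set covering systems}

Our main result is the following.

\begin{theorem}[proved in \S\ref{sec:cones}]\label{main}
For every prime $p$, testing total dual $p$-adicness and testing the $p$-GSC property are co-NP-complete. More precisely, fix an integer $N\geq2$. From a $3$-CNF formula with $\nu$ variables and $\mu$ clauses, one can construct in polynomial time a $0,1$ matrix $A$, with $O(\nu+\mu)$ rows and at most three $1$s per row, such that
(1) if the formula is unsatisfiable, then the rows of $A$ form a Hilbert basis,
(2) if the formula is satisfiable, then some face of $\{x:Ax\leq\0\}$ has index $N$.
\end{theorem}

For $N=6$, outcome (1) makes the rows a $p$-GSC for every prime $p$, and outcome (2) makes them a $p$-GSC for no prime $p$. Hence \emph{every} property that follows from total dual integrality, and implies total dual $p$-adicness for some $p$, is co-NP-hard to test. In the dyadic case we can say exactly how sparse a hard instance may be.

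\begin{theorem}[proved in \S\ref{sec:cones}]\label{sparse}
Fix integers $c,d\geq1$, and consider the integral systems $Ax\leq b$ where $A$ is a $0,\pm1$ matrix with at most $c$ nonzeros per row and at most $d$ per column.
(1) If $\min\{c,d\}\leq2$, then all of them are TDD.
(2) Otherwise, testing them for total dual $p$-adicness is co-NP-complete for every prime $p$, even when $b=\0$.
\end{theorem}

Part (1) is a direct consequence of a folklore fact; the content is in part (2). We turn next to set covering systems, where the interest in dyadic solutions originated. A rational polyhedron is \emph{$p$-adic} if each nonempty face contains a $p$-adic point. Totally dual $p$-adic systems define $p$-adic polyhedra (\cite{TDD}, Corollary~5.3).

\begin{theorem}[proved in \S\ref{sec:covering}]\label{covering}
Fix an integer $N\geq2$, and consider the $0,1$ matrices $A$ in which one column has $N$ ones and every other column has at most two. It is NP-hard to distinguish between the following:
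(1) $Ax\geq\1,x\geq\0$ is TDI,
(2) some coordinate is identically $\frac1N$ on a nonempty face of $\{x\geq\0:Ax\geq\1\}$.
In particular, for every prime $p$, testing set covering systems for total dual $p$-adicness is co-NP-complete, and testing whether they define $p$-adic polyhedra is co-NP-hard.
\end{theorem}

Taking $N=3$ shows that a single column with three $1$s makes the TDD property hard to test. Without such a column the property always holds.

\subsection{A sharper characterization and its optimality}

The \emph{corank} of $A\in\Z^{m\times n}$ is $m-\rank(A)$. When it is small, most of the faces in \Cref{char} may be ignored.

\begin{theorem}[proved in \S\ref{sec:slack}]\label{slack}
Let $Ax\leq b$ be an integral system where $A$ has corank $k$. The following are equivalent for a prime $p$:
(1) the system is totally dual $p$-adic,
(2) the index of every nonempty face with at most $2k$ slack inequalities is a power of $p$.
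For no $k$ and no $p$ can $2k$ be replaced by $2k-1$.
\end{theorem}

The \emph{Exponential Time Hypothesis (ETH)} asserts that for some $\delta>0$, $3$-SAT on $\nu$ variables cannot be solved in time $O(2^{\delta\nu})$. The \emph{randomized ETH} asserts the same for randomized algorithms with bounded error. We write $L$ for the encoding length of a system.

\begin{theorem}[proved in \S\ref{sec:slack} and \S\ref{sec:lower}]\label{time}
Let $p$ be a prime. A system with $m$ inequalities, rank $r$ and corank $k$ can be tested for total dual $p$-adicness in time
$$
\min\left\{2^m,\ (m+1)^r,\ (m+1)^{2k}\right\}\cdot L^{O(1)}.
$$
Each exponent is optimal up to a constant factor, even when $b=\0$:
\begin{enumerate}
\item[(1)] under ETH, there is no algorithm with running time $2^{o(m)}L^{O(1)}$,
\item[(2)] under ETH, there is a $\gamma>0$ such that for every large enough fixed $r$, the systems of rank at most $r$ cannot be tested in time $O(L^{\gamma r})$,
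\item[(3)] under the randomized ETH, there is a $\gamma>0$ such that for every large enough fixed $k$, the systems of corank at most $k$ cannot be tested in time $O(L^{\gamma k})$.
\end{enumerate}
Statements (1) and (2) also hold for testing the Hilbert basis property.
\end{theorem}

\subsection{Connection to TDI systems and the Dyadic Conjecture}

The closest earlier results concern integrality. Ding, Feng and Zang~\cite{DFZ} proved that testing a set covering system for integrality, or for total dual integrality, is co-NP-complete. Their matrices have two $1$s per column, so their systems are always TDD. Their reduction therefore says nothing about $p=2$, although hardness for systems and odd $p$ can be read off from it. Pap~\cite{Pap} proved that testing the Hilbert basis property is co-NP-complete for $0,1$ vectors with at most three $1$s, a statement which \Cref{main} strengthens. Encoding a truth assignment by a long cycle is an idea we take from these papers and from Bienstock~\cite{Bienstock}.

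On the positive side, total dual integrality can be tested in polynomial time in fixed rank~\cite{CLS}, and so can the Hilbert basis property in fixed corank~\cite{DHS}. \Cref{time} gives $p$-adic counterparts of both results. It also shows that under ETH, the exponent in~\cite{CLS} must grow at least linearly with the rank.

Guenin and Tun\c{c}el~\cite{GT} gave another characterization of total dual $p$-adicness, in terms of pairs of faces. They call a system \emph{near-TDI} if it is totally dual $p$-adic for all $p$. They call it \emph{faceted} if it is irredundant, defines a full-dimensional polyhedron, and has coprime entries in each inequality. They ask when a faceted near-TDI system is TDI. Unless NP $=$ co-NP, no answer can supply short certificates:

\begin{theorem}[proved in \S\ref{sec:lower}]\label{near}
Testing total dual integrality is co-NP-hard even for faceted systems that are promised to be near-TDI.
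\end{theorem}

Seymour's \emph{Dyadic Conjecture} (\cite{SchrijverCO}, \S79.3e) predicts that a set covering system defining an integral polyhedron is TDD; see~\cite{AGT,GT} for recent progress. We do not resolve it. It does mark the limit of \Cref{covering}: if hardness for $p=2$ survived the promise that the polyhedron is integral, then the conjecture would be false or P $=$ NP. No such obstacle exists in \Cref{main}, as rational cones are integral polyhedra.

\section{Indices and the Hole Lemma}\label{sec:holes}

We use the following standard facts throughout.

\begin{RE}\label{facts}
The index of a matrix is unchanged by unimodular row and column operations, and by adding zero rows or columns. A prime $q$ divides $\ind(B)$ if, and only if, the rank of $B$ modulo $q$ is less than $\rank(B)$. If $F$ is the smallest face containing a point $x$, then $A_F$ consists of the rows that are tight at $x$.
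\end{RE}

Let $G=(V,E)$ be a simple bipartite graph with sides $U,W$, and let $\Sigma\subseteq E$. Let $A(G,\Sigma)$ be the $0,1$ matrix with columns indexed by $V\cup\{0\}$, and with one row for each edge $uv$. This row is $e_u+e_v+e_0$ if $uv\in\Sigma$, and $e_u+e_v$ otherwise.

For an oriented cycle $C$, define $\chi^C\in\{0,\pm1\}^E$ to be $+1$ on the edges traversed from $U$ to $W$, $-1$ on the edges traversed from $W$ to $U$, and $0$ elsewhere. The \emph{gain} of $C$ is $|\chi^C(\Sigma)|$. A \emph{hole} is a chordless cycle. The first part of the next lemma rests on the known fact that holes generate the toric ideal of a bipartite graph (see~\cite{OH}); we include the argument.

\begin{LE}[Hole Lemma]\label{hole}
Let $A:=A(G,\Sigma)$.
(1) If every hole has gain at most $1$, then the rows of $A$ form a Hilbert basis.
(2) If some hole has gain $N\geq1$, then some face of $\{x:Ax\leq\0\}$ has index $N$.
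\end{LE}
\begin{proof}
{\bf (1)} Let $(d,\eta)\in\Z^V\times\Z$ lie in the conic hull of the rows, and let
$$
T:=\{y\in\mathbb{R}^E_+:y(\delta(v))=d_v\ \ \forall v\in V\}.
$$
Some $y\in T$ has $y(\Sigma)=\eta$, and we need an integral one. Since $G$ is bipartite, $T$ is an integral polytope. It thus has integral points $y^-,y^+$ with $y^-(\Sigma)\leq\eta\leq y^+(\Sigma)$. It suffices to walk from $y^-$ to $y^+$ through integral points of $T$, using steps $\chi^C$ where $C$ is an oriented hole. Indeed, each such step changes $y(\Sigma)$ by at most $1$, so the value $\eta$ is met along the way.

By flow decomposition, $y^+-y^-$ is a sum of vectors $\chi^C$, for oriented cycles $C$, that agree with it in sign. All partial sums keep us in $T$. So we only need to join integral points $y$ and $y+\chi^C$ of $T$, which we do by induction on the length of $C$. If $C$ is a hole, we are done. Otherwise a chord $f$ splits $C$ into shorter oriented cycles $C_1,C_2$ with $\chi^C=\chi^{C_1}+\chi^{C_2}$, labeled so that $\chi^{C_1}_f=1$. The point $y+\chi^{C_1}$ equals $y_f+1$ on $f$, and agrees with $y$ or with $y+\chi^C$ on every other edge. It therefore lies in $T$, and induction applies to $C_1$ and to $C_2$.

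{\bf (2)} Let $C$ be the hole. Set $x:=0$ on $V(C)\cup\{0\}$ and $x:=-1$ elsewhere. Then $Ax\leq\0$, and since $C$ has no chord, the tight rows are those of $E(C)$. Their alternating sum is $\pm Ne_0$, and replacing one of them by this sum is a unimodular operation. The remaining rows belong to a path, so their restriction to $V$ has a square submatrix of full size with determinant $\pm1$. Hence all maximal subdeterminants are divisible by $N$, and one of them is $\pm N$.
\end{proof}

\section{Generating sets for cones}\label{sec:cones}

Let $\varphi$ be a $3$-CNF formula with $\nu$ variables and clauses $C_1,\ldots,C_\mu$. Write $\bar\ell$ for the negation of a literal $\ell$. We define a graph $H$, a bipartite variant of Bienstock's gadget~\cite{Bienstock}.
\begin{itemize}
\item For each variable $i$, take vertices $u_i,v_i,u'_i,v'_i$. For each of its two literals $\ell$, add the paths $u_ia_\ell b_\ell v_i$ and $u'_ia'_\ell b'_\ell v'_i$, and the edges $a_\ell a'_{\bar\ell}$ and $b_\ell b'_{\bar\ell}$. For $i<\nu$, add the edges $v_iu_{i+1}$ and $v'_iu'_{i+1}$.
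\item Take vertices $r_0,\ldots,r_\mu,t$, and the edges $v_\nu r_0$ and $r_\mu t$. For each clause $C_j$ and each $\ell\in C_j$, add a vertex $z_{j,\ell}$ adjacent to $r_{j-1}$, $r_j$, $a'_{\bar\ell}$ and $b_{\bar\ell}$.
\end{itemize}
The graph has $O(\nu+\mu)$ edges. It is bipartite, with one side $U$ consisting of the vertices $u_i,b_\ell,a'_\ell,v'_i,r_j$. Put $s:=u_1$, $s':=u'_1$ and $t':=v'_\nu$, so that $s,t'\in U$ and $s',t\in W$.

A \emph{linkage} is a pair of vertex-disjoint paths $P,P'$ that start at $s,s'$ respectively, end at $t,t'$ in some order, and whose union is an induced subgraph of $H$.

\begin{LE}\label{linkage}
$H$ has a linkage if, and only if, $\varphi$ is satisfiable. In that case there is one in which $P$ ends at $t$.
\end{LE}
\begin{proof}
$(\Leftarrow)$ Fix a satisfying assignment. Route $P$ and $P'$ through $a_\ell,b_\ell$ and $a'_\ell,b'_\ell$ for the true literals $\ell$. Continue $P$ to $t$ through one vertex $z_{j,\ell}$ per clause, with $\ell$ true. Every unused edge has an unused end, so this is a linkage.

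$(\Rightarrow)$ We repeatedly use that a neighbour of a vertex of one path cannot lie on the other. Suppose $P,P'$ have reached $u_i,u'_i$, coming from $v_{i-1},v'_{i-1}$ if $i>1$. Their next vertices are nonadjacent, so they are $a_\ell,a'_\ell$ for one and the same literal $\ell$. Call this literal \emph{chosen}. The next steps are forced, in the following order.
\begin{enumerate}
\item $P$ continues to $b_\ell$, because $a'_{\bar\ell}$ is adjacent to $u'_i$.
\item $P'$ continues to $b'_\ell$, because $a_{\bar\ell}$ is adjacent to $u_i$, and each $z_{j,\bar\ell}$ is adjacent to $b_\ell$.
\item $P$ continues to $v_i$. Indeed, each $z_{j,\bar\ell}$ is adjacent to $a'_\ell$. Nor can $P$ move to $b'_{\bar\ell}$, since the other two neighbours $a'_{\bar\ell},v'_i$ of that vertex are adjacent to $u'_i,b'_\ell$, respectively.
\item $P'$ continues to $v'_i$, because $b_{\bar\ell}$ is adjacent to $v_i$.
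\end{enumerate}
Now $P$ cannot move to $b_{\bar\ell}$, which is adjacent to $b'_\ell$, and $P'$ cannot move to $b'_{\bar\ell}$, which is adjacent to $b_\ell$. So if $i<\nu$, the paths reach $u_{i+1},u'_{i+1}$. By induction, $P'$ ends at $t'$, and $P$ reaches $r_0$.

The rest of $P$ avoids all the vertices $a'_\ell,b_\ell$. For chosen $\ell$ they are already used, and otherwise they are adjacent to $P'$. Hence, on its way to $t$, the path $P$ visits a vertex $z_{j,\ell}$ for every $j$. This vertex is adjacent to $a'_{\bar\ell}$, so $\bar\ell$ is not chosen, and $\ell$ is. The chosen literals therefore satisfy $\varphi$.
\end{proof}

\begin{proof}[Proof of \Cref{main}]
Take copies $H_1,\ldots,H_{N-1}$ of $H$, where $H_i$ has terminals $s_i,s'_i,t_i,t'_i$. Form $G$ by adding the edges
$$
f_0:=s_1s'_1,\qquad f_i:=t_is_{i+1}\ \text{ and }\ t'_is'_{i+1}\quad(1\leq i\leq N-2),\qquad f_{N-1}:=t_{N-1}t'_{N-1}.
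$$
Each new edge joins $U$ to $W$, so $G$ is bipartite. Let $\Sigma:=\{f_0,\ldots,f_{N-1}\}$ and $A:=A(G,\Sigma)$.

{\bf (1)} Suppose a hole $C$ contains $f_i$ and $f_j$, where $i<j$. The edges outside $H_{i+1}$ form two vertex-disjoint subgraphs. One contains $f_i$ and meets $H_{i+1}$ only in $s_{i+1},s'_{i+1}$. The other contains $f_j$ and meets $H_{i+1}$ only in $t_{i+1},t'_{i+1}$. So $C$ traverses each subgraph in a single path between its two terminals. What remains of $C$ is a linkage in $H_{i+1}$, because $C$ is chordless. Thus, if $\varphi$ is unsatisfiable, \Cref{linkage} shows that every hole has at most one edge in $\Sigma$. By the Hole Lemma, the rows of $A$ form a Hilbert basis.

{\bf (2)} If $\varphi$ is satisfiable, take in each copy a linkage with $P$ ending at $t$. Together with all the new edges, these paths form a hole. Orient it so that the paths $P$ run from $s$ to $t$. Every edge of $\Sigma$ is then traversed from $W$ to $U$, so the gain is $N$, and the Hole Lemma gives a face of index $N$.

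Hardness for every $p$ follows from \Cref{char} with $N=6$. Membership in co-NP was shown in~\cite{TDD}.
\end{proof}

\begin{proof}[Proof of \Cref{sparse}]
{\bf (1)} Consider a square submatrix, and expand its determinant along rows and columns with at most one nonzero for as long as possible. What remains has exactly two nonzeros in each row and column. It thus splits into cycles, each of determinant $0$ or $\pm2$. So every nonzero subdeterminant is a power of $2$ up to sign, and \Cref{char} applies.

{\bf (2)} Let $A$ be the matrix of \Cref{main} for $N=6$. Replace each column with $g\geq2$ nonzeros by $g$ copies, and move one nonzero to each copy. Add the \emph{cyclic rows} $e_1-e_2,\ldots,e_{g-1}-e_g,e_g-e_1$ on these copies. The resulting matrix $A'$ has at most three nonzeros in each row and column.

Let $\pi$ be the linear map that sums the copies of each coordinate. It sends the modified rows to the rows of $A$, and the integral vectors onto the integral vectors. Let $R$ be $\Z$, or the ring of $p$-adic rationals, or $\mathbb{R}$. Each vector of $\ker\pi$ with entries in $R$ is a nonnegative $R$-combination of the cyclic rows. Hence an integral vector $w$ is a nonnegative $R$-combination of the rows of $A'$ if, and only if, $\pi(w)$ is one of the rows of $A$ in the same sense, that is, a nonnegative $R$-combination of them. So the rows of $A'$ form a Hilbert basis, or a $p$-GSC, precisely when those of $A$ do.
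\end{proof}

\section{Set covering systems}\label{sec:covering}

As in~\cite{DFZ}, we use an edge covering system with extra vertices that record conflicts between literals. The new features are one hyperedge, which creates the denominator $N$, and a tripling of the extra vertices, which keeps conflicts out of optimal dual solutions.

\begin{proof}[Proof of \Cref{covering}]
Given $\varphi$ with clauses $C_1,\ldots,C_\mu$, define a \emph{leg} as follows. Take vertices $r_0,\ldots,r_\mu$, and for each $j$ and $\ell\in C_j$, a \emph{literal vertex} $z_{j,\ell}$ adjacent to $r_{j-1}$ and $r_j$. Two vertices $z_{j,\ell},z_{j',\bar\ell}$ of the leg \emph{conflict}. For each conflicting pair, add three \emph{guards} adjacent to exactly these two vertices.

Let $G$ be obtained from $N$ legs by identifying their copies of $r_0$, and let $T$ consist of the $N$ copies of $r_\mu$. Then $G$ is bipartite, with the literal vertices forming one side. The rows of $A$ are indexed by the vertices of $G$. Its columns are the incidence vectors of the edges, of the singletons $\{z\}$ for literal vertices $z$, and of $T$.

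Suppose first that $\varphi$ is satisfiable. In each leg and each clause $C_j$, select a vertex $z_j$ whose literal is true. Define $\bar x$ by
$$
\bar x_T:=\tfrac1N,\qquad \bar x_{r_{j-1}z_j}:=\tfrac1N,\qquad \bar x_{z_jr_j}:=1-\tfrac1N.
$$
For each unselected literal vertex, give value $1$ to its singleton and to its edges to guards. Set all other entries to $0$. Every guard has an unselected neighbour, so $\bar x$ is feasible, and the rows of all the vertices $r_j$ and $z_j$ are tight.

Let $x$ be in the smallest face containing $\bar x$. Following the tight rows along each leg from $r_\mu$ to $r_0$, we find $x_{z_jr_j}=1-x_T$ and $x_{r_{j-1}z_j}=x_T$. The row of $r_0$ then reads $Nx_T=1$, so (2) holds.

Suppose now that $\varphi$ is unsatisfiable. Let $w\geq\0$ be integral, let $y$ be optimal for $\max\{\1^\top y:A^\top y\leq w,\ y\geq\0\}$, and let $S$ be its support. Then $S$ contains no conflicting pair. Otherwise we could lower $y$ by a small $\epsilon>0$ on the pair and raise it by $\epsilon$ on the three guards, preserving feasibility and gaining $\epsilon$.

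In particular, no path of $G[S]$ has a guard as an internal vertex. A path of $G[S]$ between two vertices of $T$ would therefore traverse a whole leg, using one literal from each clause and no two complementary ones. This is impossible, so each component of $G[S]$ contains at most one vertex of $T$.

It follows that the row submatrix $A_S$ is totally unimodular. Indeed, given $S'\subseteq S$, sign each component of $G[S']$ according to its bipartition, and flip components so that the vertices of $T\cap S'$ receive alternating signs. The signed sum of the rows in $S'$ is a $0,\pm1$ vector, so Ghouila-Houri's criterion applies (\cite{SchrijverLP}, Theorem~19.3). The dual program restricted to $S$ thus has an integral optimal solution, which has value $\1^\top y$. Hence (1) holds.

For the last sentence of the theorem, take $N=6$.
\end{proof}

\section{Faces with few slack inequalities}\label{sec:slack}

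We need Steinitz's theorem: if a finite set has a $d$-dimensional linear space as its conic hull, then so does a subset of at most $2d$ of its vectors (see~\cite{Davis}). Recall also that the conic hull of a finite set is a linear space if, and only if, the set has a linear dependence with all coefficients positive.

\begin{proof}[Proof of \Cref{slack}]
{\bf (1) $\Rightarrow$ (2)} is part of \Cref{char}.

{\bf (2) $\Rightarrow$ (1)} Let $F$ be a nonempty face whose index is divisible by a prime $q$. By \Cref{char}, it suffices to find another such face with at most $2k$ slack inequalities.

Let $\Gamma$ be a $k\times m$ matrix whose rows form a basis of $\{y:y^\top A=\0\}$. Denote its columns by $g_1,\ldots,g_m$, and put $\beta:=\Gamma b$. The vectors of the form $b-Ax$ are precisely the solutions $\sigma$ to $\Gamma\sigma=\beta$.

Let $S$ index the inequalities slack at $F$, and let $V$ be the span of $\{g_i:i\in S\}$. A relative interior point of $F$ expresses $\beta$ as a strictly positive combination of these vectors. So $\{g_i:i\in S\}\cup\{-\beta\}$ has conic hull $V$. By Steinitz's theorem, the same holds for $\{g_i:i\in S'\}\cup\{-\beta\}$, for some $S'\subseteq S$ with $|S'|\leq2k$. Consequently $\beta$ is a strictly positive combination of $\{g_i:i\in S'\}$, and these vectors span $V$. The coefficients of this combination, extended by zeros, equal $b-Ax'$ for a feasible point $x'$. Let $F'$ be the smallest face containing $x'$. Its slack inequalities are indexed by $S'$.

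The linear dependencies among the rows of $A_F$ correspond to the vectors $u\in\mathbb{R}^k$ orthogonal to $V$, and so do those among the rows of $A_{F'}$. The two matrices therefore have the same corank, that is,
$$
\rank(A_{F'})=\rank(A_F)+|S\setminus S'|.
$$
Modulo $q$, adding $|S\setminus S'|$ rows raises the rank by at most $|S\setminus S'|$. By \Cref{facts}, $q$ divides $\ind(A_{F'})$, as required.

To see that $2k$ is best possible, consider the following system of corank $k$:
$$
6z\geq0,\qquad x_i\geq0,\qquad x_i+z\geq0\qquad(i=1,\ldots,k).
$$
The face $z=0$ has index $6$ and has $2k$ slack inequalities. At every other face, the lattice generated by the tight rows is generated by unit vectors, so the index is $1$.
\end{proof}

\begin{proof}[Proof of the upper bound in \Cref{time}]
For $I\subseteq[m]$, let $F_I$ be the face obtained by setting the inequalities in $I$ to equality. Linear programming decides whether $F_I$ is empty, and finds $A_{F_I}$ if it is not. The index is then computed in polynomial time from the Smith normal form. There are $2^m$ sets $I$. Every nonempty face $F$ equals $F_I$ for a row basis $I$ of $A_F$, so the sets with $|I|\leq r$ suffice. By \Cref{slack}, so do the sets with $m-|I|\leq2k$.
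\end{proof}

\section{Lower bounds and near-TDI systems}\label{sec:lower}

Consider the following problem: \emph{Given finite sets $\Lambda_1,\ldots,\Lambda_\kappa$ of nonnegative integers and a positive integer $t$, can one pick a number from each set so that the sum is $t$?} We call such a choice a \emph{solution}. We encode this problem twice, in rank $O(\kappa)$ and in corank $O(\kappa)$.

For the first encoding, let $D$ be $\{6\}$ or $\{2,3\}$. The system $\mathcal{S}(D)$ has variables $x_1,y_1,\ldots,x_\kappa,y_\kappa,z$. For each $s\in[\kappa]$, writing $\Lambda_s=\{a_1<\cdots<a_M\}$, it has the \emph{block}
$$
ix_s-y_s\leq7(a_1+\cdots+a_i)\qquad(i=0,\ldots,M).
$$
It also has the \emph{bounds} $-1\leq z\leq1$, and the \emph{caps}
$$
x_1+\cdots+x_\kappa+dz\leq7t\qquad(d\in D).
$$
This system is feasible: take $z=0$, each $x_s$ very negative, and each $y_s$ large.

\begin{LE}\label{rank-gadget}
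(1) If there is no solution, then $\mathcal{S}(D)$ is TDI.
(2) If there is a solution, then $\mathcal{S}(\{6\})$ has an integral vertex of index $6$.
(3) If there is a solution, then $\mathcal{S}(\{2,3\})$ is near-TDI but not TDI.
\end{LE}
\begin{proof}
The slack of inequality $i-1$ in block $s$ exceeds that of inequality $i$ by $x_s-7a_i$. So at a feasible point, at most one inequality of the block is tight, unless $x_s=7a_i$ for some $i$. In that case at most the inequalities $i-1$ and $i$ are tight. Their rows $(i-1,-1)$ and $(i,-1)$ have determinant $1$.

Call a feasible point \emph{critical} if each block has two tight inequalities and some cap is tight. At such a point, $dz$ is a multiple of $7$ and has absolute value at most $6$. Hence $z=0$, all caps are tight, and the numbers $x_s/7$ form a solution. Conversely, each solution gives an integral critical point. At a critical point the tight block rows form a basis of $\Z^{2\kappa}\times\{0\}$, so the point is a vertex of index $\gcd(D)$. This proves {\bf (2)}.

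We claim that at a noncritical point, the tight rows have a square submatrix of full size with determinant $\pm1$. Select the columns $x_s,y_s$ for each block with two tight rows, and $y_s$ for each block with one. If no cap is tight, also select $z$ when a bound is tight, and the claim is clear.

Otherwise, some block $s$ has at most one tight row. The tight rows outside the blocks are one cap, or one cap and one bound, or two caps; note that two tight caps force $z=0$. Select $x_s$, and in the last two cases $z$ as well. Expand along the column $y_s$ if it was selected. What remains is block triangular. Its diagonal blocks are unimodular blocks coming from the other $s'\in[\kappa]$, and one of
$$
(1),\qquad\begin{pmatrix}1&d\\0&\pm1\end{pmatrix},\qquad\begin{pmatrix}1&2\\1&3\end{pmatrix}.
$$
The claim follows.

{\bf (1)} There is no critical point. By complementary slackness, an optimal dual solution is supported on the rows tight at a primal optimum. By the claim, it is integral whenever $w$ is.

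{\bf (3)} Every face has index $1$, so the system is near-TDI by \Cref{char}. Fix a critical point. Add to half of the cap with $d=2$ a nonnegative combination of the tight block rows, chosen so that the result $w$ is integral. This is possible because those rows form a basis of $\Z^{2\kappa}\times\{0\}$. The critical point is optimal for $w$, so every optimal dual solution is supported on its tight rows. The multipliers $\alpha,\alpha'\geq0$ of the two caps then satisfy $2\alpha+3\alpha'=w_z=1$, and cannot both be integers.
\end{proof}

\begin{proof}[Proof of \Cref{near}]
Given a Subset Sum instance with positive integers $c_1,\ldots,c_\kappa$, $\kappa\geq2$, and target $t$, let $\Lambda_s:=\{0,c_s\}$. By \Cref{rank-gadget}, $\mathcal{S}(\{2,3\})$ is always near-TDI, and it is TDI exactly when there is no solution.

It remains to check that the system is faceted. Every row has an entry $\pm1$, and the feasible point given before \Cref{rank-gadget} is interior. Each inequality is also the only tight one at some feasible point. For a block row or a bound, keep the caps slack by making $x_{s'}$ very negative in some other block $s'$. For a cap, take $z=\pm\frac12$ and all $y_s$ large.
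\end{proof}

For the second encoding, let $Q$ be a prime larger than $p$ and than $t+\sum_s\max\Lambda_s$. For $a\in\Lambda_s$, put $\omega_{s,a}:=Q+a$ if $s\geq2$, and $\omega_{1,a}:=Q+a-t$. These weights are positive, and a choice of one number from each set is a solution exactly when its weights sum to a multiple of $Q$. Let $\mathcal{T}$ be the homogeneous system
$$
\lambda\geq\0,\quad z\geq0,\qquad
\sum_{a\in\Lambda_s}\lambda_{s,a}=\sum_{a\in\Lambda_{s+1}}\lambda_{s+1,a}\quad(s<\kappa),\qquad
\sum_{s,a}\omega_{s,a}\lambda_{s,a}=Qz.
$$
With each of its $\kappa$ equations written as two inequalities, it has corank $2\kappa$.

\begin{LE}\label{corank-gadget}
$\mathcal{T}$ is totally dual $p$-adic if, and only if, there is no solution.
\end{LE}
\begin{proof}
The face $\{\0\}$ has index $1$. At a nonzero feasible point, $z>0$, and for each $s$ some $\lambda_{s,a}$ is positive. Let $B$ be the coefficient matrix of the $\kappa$ equations, restricted to the support of the point. Over any field, the rank of the tight rows is the rank of $B$ plus the number of zero coordinates.

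The first $\kappa-1$ rows of $B$ are independent over every field. The column of $z$ then shows that $B$ has rank $\kappa$ over $\mathbb{Q}$, and modulo every prime other than $Q$.

Suppose there is no solution. Pick one $\lambda_{s,a}$ in the support for each $s$. Modulo $Q$, the indicator vector of this choice is orthogonal to the first $\kappa-1$ rows of $B$ but not to the last. So $B$ has rank $\kappa$ modulo $Q$ too, and every face has index $1$.

Suppose there is a solution. Let $\lambda$ be its indicator vector, and $z:=\kappa$. This point is feasible. Modulo $Q$, the $\kappa$ columns of $B$ that belong to $\lambda$ sum to zero, and the column of $z$ vanishes. So $Q$ divides the index of the corresponding face. As $Q\neq p$, \Cref{char} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in \Cref{time}]
By the Sparsification Lemma~\cite{IPZ}, ETH implies that for some $\delta'>0$, $3$-SAT cannot be solved in time $O(2^{\delta'(\nu+\mu)})$. Together with \Cref{main} for $N=6$, this gives {\bf (1)}.

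The textbook reduction from $3$-SAT to Subset Sum produces $2(\nu+\mu)$ numbers with $\nu+\mu$ decimal digits. So under ETH there is a $\delta>0$ such that Subset Sum on $h$ positive integers of $O(h)$ bits cannot be solved in time $O(2^{\delta h})$. The same holds for randomized algorithms under the randomized ETH.

Fix $\kappa$. As in~\cite{PW}, split the $h$ numbers evenly into $\kappa$ groups, and let $\Lambda_s$ be the set of subset sums of group $s$. Then $|\Lambda_s|\leq2^{\lceil h/\kappa\rceil}$. Both encodings have length at most $2^{2h/\kappa}h^{O(1)}$, and can be written down within this time once $Q$ is known. A suitable prime $Q$ with $O(h)$ bits can be found by random sampling, with high probability, in time $h^{O(1)}$.

{\bf (2)} Write $\mathcal{S}(\{6\})$ as $Ax\leq b$, and let $\hat A$ consist of the rows of $(A\ \ b)$ and the row $(\0\ \ 1)$. Its rank is at most $2\kappa+2$.

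Suppose there is no solution, and let $(w,\beta)$ be an integral vector in the conic hull of the rows of $\hat A$. Then (D) has an optimum of value at most $\beta$. By \Cref{rank-gadget} it is attained by an integral $y$, and $\beta-b^\top y$ is a nonnegative integer. So the rows of $\hat A$ form a Hilbert basis.

Suppose there is a solution, and let $v$ be an integral vertex of index $6$. The point $(v,-1)$ satisfies $\hat Ax\leq\0$. Its tight rows are the vectors $(a,a^\top v)$, where $a$ is a row tight at $v$. Their last column is an integral combination of the other columns, so they have index $6$. Thus the rows of $\hat A$ form neither a $p$-GSC nor a Hilbert basis.

Now let $\gamma:=\delta/7$. Given a large $r$, take $\kappa:=\lfloor r/2\rfloor-1$, so that $2\kappa+2\leq r\leq3\kappa$ and $\kappa>3/\delta$. A test for either property with running time $O(L^{\gamma r})$ in rank at most $r$ would solve Subset Sum in time
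$$
\left(2^{2h/\kappa}+2^{6\gamma h}\right)h^{O(1)}=O(2^{\delta h}),
$$
a contradiction.

{\bf (3)} Use $\mathcal{T}$ and \Cref{corank-gadget}, with $\kappa:=\lfloor k/2\rfloor$. The same computation applies.
\end{proof}

Randomness enters (3) only through the choice of $Q$, and we do not know whether it can be avoided. We also leave open the complexity of testing total dual dyadicness for set packing systems $Ax\leq\1,x\geq\0$.

{\small
\begin{thebibliography}{99}

\bibitem{TDD} A.~Abdi, G.~Cornu\'ejols, B.~Guenin, and L.~Tun\c{c}el. Total dual dyadicness and dyadic generating sets. \emph{Math. Program.}, doi:10.1007/s10107-023-01967-z. Numbering follows arXiv:2111.05749.

\bibitem{DLP} A.~Abdi, G.~Cornu\'ejols, B.~Guenin, and L.~Tun\c{c}el. Dyadic linear programming and extensions. arXiv:2309.04601, 2023.

\bibitem{AGT} M.~Alghasi, B.~Guenin, and L.~Tun\c{c}el. The local dyadic conjecture. arXiv:2610.29197, 2026.

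\bibitem{Bienstock} D.~Bienstock. On the complexity of testing for odd holes and induced odd paths. \emph{Discrete Math.}, 90:85--92, 1991. Corrigendum, 102:109, 1992.

\bibitem{CLS} W.~Cook, L.~Lov\'asz, and A.~Schrijver. A polynomial-time test for total dual integrality in fixed dimension. \emph{Math. Program. Study}, 22:64--69, 1984.

\bibitem{Davis} C.~Davis. Theory of positive linear dependence. \emph{Amer. J. Math.}, 76:733--746, 1954.

\bibitem{DFZ} G.~Ding, L.~Feng, and W.~Zang. The complexity of recognizing linear systems with certain integrality properties. \emph{Math. Program.}, 114:321--334, 2008.

\bibitem{DHS} P.~Dueck, S.~Ho\c{s}ten, and B.~Sturmfels. Normal toric ideals of low codimension. arXiv:0801.3826, 2008.

\bibitem{GT} B.~Guenin and L.~Tun\c{c}el. Generalizations of total dual integrality. arXiv:2503.07925, 2025.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63:512--530, 2001.

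\bibitem{OH} H.~Ohsugi and T.~Hibi. Koszul bipartite graphs. \emph{Adv. in Appl. Math.}, 22:25--28, 1999.

\bibitem{Pap} J.~Pap. Recognizing conic TDI systems is hard. \emph{Math. Program.}, 128:43--48, 2011.

\bibitem{PW} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. In \emph{Proc. SODA}, pages 1065--1075, 2010.

\bibitem{SchrijverLP} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{SchrijverCO} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}}

\end{document}
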